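\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Of}{\mathbb O}
\newcommand{\Pf}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathcal X}
\newcommand{\dd}{\mathfrak d}
\newcommand{\qq}{\mathsf q}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Whittaker spaces for unitary principal series representations of wild covering groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\wt G$ be an $n$-fold Brylinski--Deligne cover of a split reductive $p$-adic group. We express the Whittaker dimension of every summand of every unitary genuine principal series representation of $\wt G$ as a finite sum of products of Tate $\gamma$-factors. The prime $p$ may divide $n$. We evaluate this sum for all inducing data on $SL_r$ and $Sp_{2r}$, and for unramified data on every almost simple simply connected group. This extends a theorem of Szpruch on $SL_2$. For $SL_r$ and for unramified data, the dimensions are proportional to multiplicities in a permutation representation of the $R$-group. For wild covers of $Sp_{2r}$ this pattern fails, and the answer involves the number $\sum_{\zeta^n=1}(1-\|1-\zeta\|)$.
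\end{abstract}

\section{Introduction}
A unitary principal series representation of a split reductive group $G$ over a $p$-adic field $F$ has exactly one generic summand for each Whittaker character. On an $n$-fold cover $\wt G$, a unitary genuine principal series representation $I(\sigma)$ has a Whittaker space of dimension
$$N=\dim\sigma=\#\X\cdot\|\#\X\|^{-1/2}.$$
Here $\X$ is a finite quotient of the cocharacter lattice and $\|\cdot\|$ is the absolute value of $F$. The summands of $I(\sigma)$ are governed by the Knapp--Stein group $R$, and the problem is to find how $N$ is divided among them.

The cover is called tame if $p\nmid n$, and wild otherwise. For tame covers and unramified $\sigma$ the problem was studied by Gao \cite{Gao} and by Gao, Gurevich and Karasiewicz \cite{GGK}. For large families of covers, their answer is a permutation representation of $R$ on $\X$, up to a twist. For wild covers the only result known to us is Szpruch's \cite{Sz}. If $G=SL_2(F)$ and $I(\sigma)$ is reducible, then $n$ is odd, $\sigma$ comes from a quadratic character $\theta$, and the two $\psi_c$-Whittaker dimensions are $\|n\|^{-1/2}(n\pm\theta(c))/2$.

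Our aim is to remove the restriction on $G$ while keeping $p$, $n$, $\sigma$ and the Whittaker character arbitrary. Theorem \ref{main} gives a finite formula for all the dimensions, for every Brylinski--Deligne cover of every split group.

The results quoted above suggest a closed form: if $\#R$ is prime to $n$, then the Whittaker space should have character
\begin{equation}\label{guess}
w\longmapsto \|\#\X\|^{-1/2}\,\#\X^w
\end{equation}
as a representation of $R$, up to a twist. Theorem \ref{typeA} proves this in type $A$ for all $\sigma$, and in all types for unramified $\sigma$. For Matsumoto's covers it also treats the case where $\#R$ is not prime to $n$.

In general, however, \eqref{guess} is false. Put
$$D_n=\sum_{\zeta\in\mu_n}\bigl(1-\|1-\zeta\|\bigr).$$
This number is $1$ for tame covers and is greater than $1$ for wild ones. Let $G=Sp_{2r}(F)$. Reducibility requires $n$ to be odd. The summands $\pi^\varepsilon$ are then indexed by the functions $\varepsilon:\Sigma\to\{\pm1\}$, where $\Sigma$ is the set of non-trivial quadratic characters occurring in $\sigma$. Theorem \ref{sp} states that
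\begin{equation}\label{spformula}
\dim Wh_{\psi_c}(\pi^\varepsilon)=\frac{\|n\|^{-r/2}}{2^{\#\Sigma}}
\sum_{I\subseteq\Sigma}n^{r-\#I}\,D_n^{\binom{\#I}{2}}\prod_{\theta\in I}\varepsilon(\theta)\theta(c_0),
\end{equation}
where $c_0$ is the coefficient of $\psi_c$ at the long simple root. For $r=1$ this is Szpruch's theorem. For the triple cover of $Sp_4(\Q_3(\mu_3))$ with $\#\Sigma=2$ we have $D_3=7/3$. The four dimensions are $39,15,15,12$, whereas \eqref{guess} predicts $36,18,18,9$.

The proofs go as follows. As in \cite{Gao} and \cite{Sz}, we compute traces of intertwining operators on the Whittaker space. Composing a rank one operator with a finite Weil operator turns its scattering matrix into a sum of torus elements, with $\gamma$-factors as coefficients. This is a Fourier dual form of the matrices in \cite{Sz19}, and it gives Theorem \ref{main}. In the situation of Theorem \ref{typeA}, each trace has at most one non-zero term. For $Sp_{2r}$ we prove an identity between virtual characters of $\wt G$ and of $G$, under the $n$-th power map. We then read off the traces from the local character expansion. The $n$-th roots of the identity element produce $D_n$.

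Several ideas in the last argument have precedents. For $GL_r$, character identities of this shape, and their use in writing Whittaker dimensions as sums over roots of unity, are due to Flicker--Kazhdan \cite{FK} and Kazhdan--Patterson \cite{KP}. Our passage from $Sp_{2k}$ to $Sp_{2k-2}$ is in the spirit of Goldberg--Shahidi \cite{GoSh}, and the weights it produces resemble those of Arthur \cite{Ar}.

Section \ref{pre} collects preliminaries and Section \ref{mainsec} contains the general formula. Section \ref{Asec} treats type $A$ and unramified data. Section \ref{spsec} treats $Sp_{2r}$ and ends with an application to $Spin_{2r+1}$.

\section{Preliminaries}\label{pre}
\subsection{The $p$-adic field}
Let $F/\Q_p$ be finite, with integers $\Of$, maximal ideal $\Pf=\varpi\Of$ and residue field $\mathbb F_q$. We normalize $\|\varpi\|=q^{-1}$ and $\vol(\Of)=1$. We assume that $F$ contains the group $\mu_n$ of all $n$-th roots of unity, and we embed $\mu_n$ in $\C^*$. For $m\mid n$ we have $[F^*:F^{*m}]=m^2\|m\|^{-1}$.

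Fix a character $\psi$ of $F$ which is trivial on $\Of$ but not on $\Pf^{-1}$. For a character $\nu$ of $F^*$ put
$$\Gamma(\nu)=\int_{\Pf^{-j}}\nu(x)\psi(x)\frac{dx}{\|x\|}=\gamma(1,\nu^{-1},\psi)\qquad(j\gg0),$$
continued meromorphically. If $\nu$ is unramified and $z=\nu(\varpi)$, then $\Gamma(\nu)=(1-q^{-1}z^{-1})/(1-z)$. If $\nu\ne1$ is unitary, then $\Gamma(\nu^{-1})=\nu(-1)\overline{\Gamma(\nu)}$. If moreover $\nu$ has conductor $e>0$, then $|\Gamma(\nu)|^2=q^{-e}$.

The following sum occurs in the Plancherel measure, see \cite[Theorem 5.7]{Sz19} and \cite[Proposition 1]{Sz}, where special cases are evaluated.

\begin{lem}\label{gammasum}
If $m\mid n$ and $\nu$ is unitary with $\nu^m\neq1$, then $\sum_{\eta^m=1}|\Gamma(\nu\eta)|^2=m^2|\Gamma(\nu^m)|^2$.
\end{lem}
\begin{proof}
The formulas above give $|\Gamma(\nu)|^2=(1-q^{-1})L_1(\nu)+(1-q^{-1})^2L_2(\nu)$. Here $L_1(\nu)=\int_{\Of^*}\val(1-x)\nu(x)\,dx$, and $L_2(\nu)$ is $|1-\nu(\varpi)|^{-2}$ for unramified $\nu$ and $0$ otherwise. Summing over $\eta$ restricts $x$ to $m$-th powers. Since $1-y^m=\prod_{\zeta\in\mu_m}(1-\zeta y)$, we get
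$$\sum_\eta L_1(\nu\eta)=m\int_{\Of^*}\val(1-y^m)\nu^m(y)\,dy=m^2L_1(\nu^m).$$
Exactly $m$ of the $\nu\eta$ are unramified if $\nu^m$ is, and none is otherwise. So the identity $\sum_{\zeta^m=1}|1-\zeta z|^{-2}=m^2|1-z^m|^{-2}$, for $|z|=1$, gives the same relation for $L_2$.
\end{proof}

\subsection{The covering group}
For the standard facts in the rest of Section \ref{pre} see \cite{GG} and \cite{GSS}. Let $G$ be split connected reductive over $F$, with Borel subgroup $TU$ and opposite unipotent group $U^-$. Let $Y$, $\Phi$, $\Delta$ and $W$ denote the cocharacters, the roots, the simple roots and the Weyl group. Let $\wt G$ be an $n$-fold Brylinski--Deligne cover, with quadratic form $Q$ and bilinear form $B_Q$ on $Y$. We call $\wt G$ a \emph{Matsumoto cover} if $G$ is almost simple and simply connected and $Q=1$ on the short coroots.

We may assume that the derived group of $G$ is simply connected. Indeed, a $z$-extension by a split torus is surjective on $F$-points, so pulling back to it changes neither the principal series nor their Whittaker spaces.

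Put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$ and $F_\alpha=F^*/F^{*n_\alpha}$. The $Q(\alpha^\vee)$-th power of the $n$-th Hilbert symbol is a perfect pairing $(\cdot,\cdot)_\alpha$ on $F_\alpha$. Let $x_\alpha(a)\in\wt G$ be the canonical lifts of the root elements, and set
$$w_\alpha(a)=x_\alpha(a)x_{-\alpha}(-1/a)x_\alpha(a),\qquad w_\alpha=w_\alpha(1),\qquad h_\alpha(a)=w_\alpha(a)w_\alpha^{-1}.$$
For $t\in\wt T$ the Steinberg relations give
\begin{gather*}
h_\alpha(a)h_\alpha(b)=(a,b)_\alpha h_\alpha(ab),\qquad tw_\alpha(a)t^{-1}=w_\alpha(\alpha(t)a),\\
w_\alpha(a)=w_{-\alpha}(-1/a)=w_\alpha(-a)^{-1}=w_\alpha h_\alpha(1/a).
\end{gather*}
Consequently
\begin{equation}\label{comm}
[h_\alpha(a),t]=(a,\alpha(t))_\alpha,\qquad w_\alpha^{-1}tw_\alpha=h_\alpha(\alpha(t)^{-1})\,t .
\end{equation}

\subsection{The metaplectic torus}
Let $Y_{Q,n}=\{y\in Y: B_Q(y,Y)\subseteq n\Z\}$ and $\X=Y/Y_{Q,n}$. The vectors $n_\alpha\alpha^\vee$ lie in $Y_{Q,n}$ and form a root system. The center $Z(\wt T)$ is the inverse image of the image of $Y_{Q,n}\otimes F^*$ in $T$. An irreducible genuine representation $(\sigma,V)$ of $\wt T$ has dimension $N=\#\X\|\#\X\|^{-1/2}$. Its character vanishes off $Z(\wt T)$. The characters of $T$ whose twist preserves the class of $\sigma$ are the commutators $[t,\cdot]$.

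For a character $\chi$ of $T$ write $\chi_y=\chi\circ y$ for $y\in Y$, and $\chi_\alpha=\chi_{\alpha^\vee}$. Let $\sigma$ be unitary. The simple coroots are part of a basis of $Y$, so we can write
$$\sigma=\sigma_0\otimes\chi,\qquad \chi\text{ unitary},\qquad \sigma_0(h_\alpha(a^{n_\alpha}))=1\quad(\alpha\in\Delta,\ a\in F^*).$$
Let $\omega_0=N^{-1}\tr\sigma_0$. This is the central character of $\sigma_0$, extended by zero. Put
$$H_\alpha(a)=\sigma_0(h_\alpha(a))\quad(a\in F_\alpha),\qquad \Omega_\alpha=(\#F_\alpha)^{-1/2}\sum_{a\in F_\alpha}H_\alpha(a).$$

\begin{lem}\label{weil}
The operator $\Omega_\alpha$ is unitary, $\Omega_\alpha\sigma_0(t)\Omega_\alpha^{-1}=\sigma_0(w_\alpha^{-1}tw_\alpha)$, and
\begin{equation}\label{fourier}
H_\alpha(a)=(\#F_\alpha)^{-1/2}\,\Omega_\alpha\sum_{b\in F_\alpha}(a,b)_\alpha H_\alpha(b)^{-1}.
\end{equation}
\end{lem}
\begin{proof}
We have $\Omega_\alpha H_\alpha(b)^{-1}=(\#F_\alpha)^{-1/2}\sum_a(b,a)_\alpha H_\alpha(a)$. Fourier inversion gives \eqref{fourier}, which for $a=1$ says that $\Omega_\alpha\Omega_\alpha^*=1$. The same sum with $b=\alpha(t)$ equals both $\sigma_0(t)\Omega_\alpha\sigma_0(t)^{-1}$ and $H_\alpha(b^{-1})^{-1}\Omega_\alpha$. Now use \eqref{comm}.
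\end{proof}

So the class of $\sigma_0$ is $W$-invariant. Hence $\sigma_0(h_\alpha(a^{n_\alpha}))=1$ for every root $\alpha$, and the lemma holds for every root.

\subsection{Principal series and Whittaker functionals}
Let $I(\sigma)$ be the representation of $\wt G$ obtained from $\sigma$ by normalized induction from $\wt TU$. For $\alpha\in\Delta$ the standard intertwining operator is the meromorphic continuation of
\begin{equation}\label{int}
A_\alpha f(g)=\int_Ff(w_\alpha^{-1}x_\alpha(a)g)\,da=\int_F\sigma(h_\alpha(b))f(x_{-\alpha}(b)g)\frac{db}{\|b\|}.
\end{equation}
The second form comes from $w_\alpha^{-1}x_\alpha(1/b)=x_\alpha(-b)h_\alpha(b)x_{-\alpha}(b)$. The $A_\alpha$ satisfy the braid relations.

The non-degenerate characters of $U^-$ are the $\psi_c$, for $c\in(F^*)^\Delta$, where $\psi_c(x_{-\alpha}(a))=\psi(c_\alpha a)$. Put $Wh_{\psi_c}(\pi)=\operatorname{Hom}_{U^-}(\pi,\psi_c)$. The Jacquet integral $\int f(u)\psi_c(u)^{-1}du$, taken over a sufficiently large compact open subgroup of $U^-$, is entire in $\chi$. It identifies the $(U^-,\psi_c)$-coinvariants of $I(\sigma)$ with $V$, and the functions supported on $\wt TUU^-$ already map onto $V$.

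\section{Main result}\label{mainsec}
\subsection{A scattering matrix}
For $\alpha\in\Delta$, with reflection $s_\alpha$, define
$$\A_\alpha(\chi)=\|n_\alpha\|^{-1/2}\,\Gamma(\chi_\alpha^{n_\alpha})^{-1}\,\Omega_\alpha^{-1}A_\alpha:\ I(\sigma_0\otimes\chi)\to I(\sigma_0\otimes s_\alpha\chi).$$

\begin{prop}\label{rankone}
Put $m=n_\alpha$, $\nu=\chi_\alpha$ and $\eta_b=(\cdot,b)_\alpha$. The operator $\A_\alpha(\chi)$ is holomorphic at unitary $\chi$. On $\psi_c$-coinvariants it induces
$$S_\alpha(\nu,c)=\sum_{b\in F_\alpha}\frac{\Gamma(\nu\eta_b)}{m\,(\nu\eta_b)(c_\alpha)\,\Gamma(\nu^m)}\,H_\alpha(b)^{-1}.$$
Moreover $\A_\alpha(s_\alpha\chi)\A_\alpha(\chi)=\nu(-1)^{m-1}$.
\end{prop}
\begin{proof}
Poles of \eqref{int} come from $b$ near $0$. They are simple and require $\nu^m=1$, so $\Gamma(\nu^m)^{-1}$ cancels them. Applying the Jacquet integral to \eqref{int}, with $f$ supported on $\wt TUU^-$, we see that $A_\alpha$ induces $\int\nu(a)H_\alpha(a)\psi(c_\alpha a)\|a\|^{-1}da$. Inserting \eqref{fourier} gives $S_\alpha(\nu,c)$.

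For $\chi$ in general position, $I(\sigma_0\otimes\chi)$ has only scalar endomorphisms. So the composite in the last assertion is the scalar $S_\alpha(\nu^{-1},1)S_\alpha(\nu,1)$. This product can be formed in the twisted group algebra of $F_\alpha$, where it depends only on $n$, $Q(\alpha^\vee)$ and $\nu$. We compute it for $G=SL_3(F)$. There $\alpha(T)=F^*$, so $\tr H_\alpha(b)=0$ for $b\ne1$, and the twisted group algebra acts faithfully. The product is therefore equal to its coefficient of $H_\alpha(1)$. Since $H_\alpha(b)H_\alpha(b^{-1})=\eta_b(-1)$, this coefficient is
$$\nu(-1)^{m-1}\,m^{-2}|\Gamma(\nu^m)|^{-2}\sum_b|\Gamma(\nu\eta_b)|^2 .$$
Now apply Lemma \ref{gammasum}.
\end{proof}

For a reduced word $w=s_{\alpha_\ell}\cdots s_{\alpha_1}$ put $\A_w(\chi)=\A_{\alpha_\ell}\cdots\A_{\alpha_1}$. By Lemma \ref{weil} and Schur's lemma, two reduced words give operators whose ratio is a constant independent of $\chi$. This constant is $1$, because $S_\alpha(\|\cdot\|^s,1)\to1$ as $s\to0$. Hence
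\begin{equation}\label{cocycle}
\A_w(w'\chi)\A_{w'}(\chi)=\pm\A_{ww'}(\chi).
\end{equation}
The sign is determined by Proposition \ref{rankone}, and it is $+$ when $n$ is odd.

\subsection{The $R$-group}
Let $W_\sigma$ be the stabilizer in $W$ of the class of $\sigma$. By Proposition \ref{rankone}, the rank one Plancherel measures vanish exactly for the roots in
$$\Phi_\sigma=\{\alpha\in\Phi:\chi_\alpha^{n_\alpha}=1\}.$$
Let $R$ be the subgroup of $W_\sigma$ preserving the set of positive roots in $\Phi_\sigma$. For $w\in R$ choose $t_w\in\wt T$ with $[t_w,\cdot]=\chi/w\chi$. We take $t_w=1$ if $w\chi=\chi$. Put $\A(w)=\sigma_0(t_w)\A_w(\chi)$. The commuting algebra theorem and the Knapp--Stein dimension theorem for covers \cite{Li12,Luo} say that the $\A(w)$, $w\in R$, form a basis of $\operatorname{End}_{\wt G}I(\sigma)$.

Lemma \ref{weil} gives $\A_\alpha\sigma_0(t)=\sigma_0(w_\alpha tw_\alpha^{-1})\A_\alpha$. Hence $\A(w)\A(w')=\kappa(w,w')\A(ww')$, where
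$$\kappa(w,w')=\pm\,\omega_0(t_w\,\dot wt_{w'}\dot w^{-1}\,t_{ww'}^{-1}),\qquad \dot w=w_{\alpha_\ell}\cdots w_{\alpha_1},$$
with the sign of \eqref{cocycle}. Thus $I(\sigma)=\bigoplus_\rho\rho\otimes\pi_\rho$. Here $\rho$ runs over the irreducible $\kappa$-projective representations of $R$, and the $\pi_\rho$ are irreducible and pairwise inequivalent.

\subsection{Whittaker dimensions}
Let $\tau_c(w)$ be the trace of $\A(w)$ on $\psi_c$-coinvariants.

\begin{thm}\label{main}
For every unitary genuine $\sigma$, every $c$ and every $\rho$,
$$\dim Wh_{\psi_c}(\pi_\rho)=\frac1{\#R}\sum_{w\in R}\overline{\tr\rho(w)}\,\tau_c(w).$$
Let $w=s_{\alpha_\ell}\cdots s_{\alpha_1}\in R$ be reduced, and put $\beta_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$ and $n_j=n_{\alpha_j}$. Then
\begin{equation}\label{trace}
\tau_c(w)=N\sum_{b\in\prod_jF_{\alpha_j}}\omega_0\bigl(t_wh_{\alpha_\ell}(b_\ell)^{-1}\cdots h_{\alpha_1}(b_1)^{-1}\bigr)
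\prod_{j=1}^\ell\frac{\Gamma(\lambda_j)}{n_j\,\lambda_j(c_{\alpha_j})\,\Gamma(\lambda_j^{n_j})},
\end{equation}
where $\lambda_j=\chi_{\beta_j}\cdot(\cdot,b_j)_{\alpha_j}$. A term is non-zero if and only if
\begin{equation}\label{cond}
\textstyle\prod_j\lambda_j\circ\alpha_j=1\quad\text{on }T.
\end{equation}
\end{thm}
\begin{proof}
The coinvariants are $\bigoplus\rho\otimes(\pi_\rho)_{U^-,\psi_c}$, so the first formula follows from the orthogonality of projective characters. The $\beta_j$ are the positive roots made negative by $w$. They are not in $\Phi_\sigma$, so all the $\Gamma$-factors in \eqref{trace} are finite and non-zero. By Proposition \ref{rankone}, $\A(w)$ induces
$$\sigma_0(t_w)S_{\alpha_\ell}(\chi_{\beta_\ell},c)\cdots S_{\alpha_1}(\chi_{\beta_1},c),$$
whose trace is \eqref{trace}. Finally $\chi/w\chi=\prod_j\chi_{\beta_j}\circ\alpha_j$. So by \eqref{comm}, the commutator with the argument of $\omega_0$ is the character $\prod_j\lambda_j\circ\alpha_j$.
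\end{proof}

We need two tools to evaluate \eqref{trace}. For $w\in R$ let $\Phi_w$ be the set of roots vanishing on $Y^w$. Then
\begin{equation}\label{disjoint}
\Phi_w\cap\Phi_\sigma=\emptyset.
\end{equation}
Indeed, the sum of the positive roots in this intersection is fixed by $w$ and vanishes on $Y^w$, so it is zero. For a suitable $u\in W$ the set $u\Phi_w$ is spanned by simple roots. We say that $(uwu^{-1},u\chi)$ is in \emph{standard position}. The inversions of $uwu^{-1}$ lie in $u\Phi_w$, so this element belongs to the $R$-group of $u\chi$. Conjugating by $\A_u(\chi)$ shows that passing to standard position multiplies $\tau_c(w)$ by a non-zero scalar independent of $c$. If $w\chi=\chi$ the scalar is $\pm1$, and if moreover $n$ is odd it is $1$.

The second tool determines signs.

\begin{lem}\label{sign}
Let $A$ be a finite abelian group, and let $\Lambda$ be the ring of rational numbers with denominator prime to $\#A$. Let $\phi_0:A\to\Lambda^*$ be a $\Lambda$-linear combination of characters. Let $\epsilon:A\to\{\pm1\}$ satisfy $\epsilon(1)=1$. If $\epsilon\phi_0$ is the character of a representation, then $\epsilon$ is a homomorphism.
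\end{lem}
\begin{proof}
Since $\prod_a(\phi_0-\phi_0(a))=0$, the function $1/\phi_0$ is a polynomial in $\phi_0$ over $\Lambda$. So the Fourier coefficients of $\epsilon$ lie in $\Lambda$. Their products with $\#A$ are algebraic integers, so they lie in $\Z$. The sum of their squares is $1$.
\end{proof}

\section{Type $A$ and the unramified case}\label{Asec}
We call $\sigma$ \emph{unramified} if all the characters $\chi_\alpha^{n_\alpha}$ are unramified. For tame covers this includes the spherical principal series.

Let $y_\alpha$, $\alpha\in\Delta$, be the fundamental coweights. For $w$ fixing $\chi$ put
$$\zeta_c(w)=\prod_{\alpha\in\Delta}\chi_{y_\alpha-w^{-1}y_\alpha}(c_\alpha).$$
For a coweight $y$, the character $\chi_{y-w^{-1}y}$ is multiplicative in such $w$, and it depends only on $y$ modulo the coroot lattice. So $\zeta_c$ is a character, and $\zeta_c(w)$ is unchanged by passing to standard position. From $y-w^{-1}y=\sum_j\langle\alpha_j,y\rangle\beta_j^\vee$ we get $\zeta_c(w)=\prod_j\chi_{\beta_j}(c_{\alpha_j})$.

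\begin{thm}\label{typeA}
Assume that all components of $\Phi$ have type $A$, or that $\sigma$ is unramified. Then $R$ is abelian. Let $R'$ be the subgroup of elements of order prime to $n$. We can choose $\chi$ fixed by $R'$.

Assume in addition that $R=R'$ or that $\wt G$ is a Matsumoto cover. Then signs can be chosen so that $w\mapsto\pm\A(w)$ is an action of $R'$ whose character on $\psi_1$-coinvariants is \eqref{guess}. Let $\pi$ be a summand of $I(\sigma)$ of multiplicity $m(\pi)$. Then $R'$ acts on its isotypic component by a character $\xi_\pi$, and
$$\dim Wh_{\psi_c}(\pi)=\frac{m(\pi)}{[R:R']}\,\|\#\X\|^{-1/2}\,\bigl\langle\xi_\pi\zeta_c,\C[\X]\bigr\rangle_{R'}.$$
If $R=R'$, then $m(\pi)=1$ and $\pi\mapsto\xi_\pi$ is a bijection onto the characters of $R$.
\end{thm}
\begin{proof}
Let $w\in R$ be in standard position.

\emph{Step 1: the components of $\Phi_w$ have type $A$.} Only the unramified case needs proof. Let $L$ be the lattice spanned by the $n_\alpha\alpha^\vee$ for $\alpha$ in one component. Choose $x\in\operatorname{Hom}(L,\mathbb R)$ with $\chi_y(\varpi)=e^{2\pi ix(y)}$. By \eqref{disjoint}, $x$ lies in an open alcove. Since $L\subseteq Y_{Q,n}$, the functional $wx-x$ is integral on $L$. So the affine map with linear part $w$ which fixes $x$ preserves this alcove. It has no other fixed point, so it permutes the vertices transitively. This happens only in type $A$.

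Since $w$ has no fixed vector in the span of $\Phi_w$, it is a full cycle on each component. We may therefore assume that $w=s_{\alpha_\ell}\cdots s_{\alpha_1}$, where the $\alpha_j$ are the distinct simple roots of $\Phi_w$.

\emph{Step 2: $R$ is abelian.} Let $y$ run over the $W$-stable lattice spanned by the $n_\alpha y_\alpha$. Then $y-w^{-1}y\in Y_{Q,n}$, so $w\mapsto(\chi_{y-w^{-1}y})_y$ is a homomorphism from $R$ to an abelian group. It is injective, because for $w\ne1$ as in Step 1, the choice $y=n_1y_{\alpha_1}$ gives $\chi_{\alpha_1}^{n_1}\neq1$.

The characters $\chi\cdot[t,\cdot]$ form an $R$-stable torsor under a finite group of order prime to $\#R'$. So one of them is fixed by $R'$, and we take it as $\chi$.

\emph{Step 3: \eqref{trace} has at most one non-zero term.} Number the nodes of a component $A_{m-1}$ consecutively by $1,\dots,m-1$. The integer $n_j$ is the same for all of them; call it $n'$. Evaluating \eqref{cond} on the simple coroots gives $\lambda_j=\lambda_1^j$ and $\lambda_1^m=1$. Since $\lambda_j^{n'}=\chi_{\beta_j}^{n'}\ne1$ for $0<j<m$, the character $\lambda_1^{n'}$ has order $m$. Hence $\gcd(n',m)=1$, and $\lambda_1$ is determined by $\chi_{\beta_1}^{n'}$. Also, the $n'$-th power map permutes the $\lambda_j$, so the $\Gamma$-factors in \eqref{trace} cancel.

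If $w\in R'$, then $b=1$ satisfies \eqref{cond}, and the trace in standard position is $\zeta_c(w)^{-1}N/\prod_jn_j$. The Cartan determinant of $\Phi_w$ is then prime to $n$. So the image of $\bigoplus\Z\alpha_j^\vee$ in $\X$ is $\bigoplus\Z/n_j\Z$, and it equals $(1-w)\X$. Thus $\prod_jn_j=\#\X/\#\X^w$. For every $w\in R'$ we obtain
\begin{equation}\label{pm}
\tau_c(w)=\pm\,\zeta_c(w)^{-1}\|\#\X\|^{-1/2}\#\X^w,
\end{equation}
with a sign independent of $c$.

\emph{Step 4: on a Matsumoto cover, $\tau_c(w)=0$ for $w\notin R'$.} Suppose that \eqref{cond} has a solution. Let $l$ be a prime dividing both $n$ and the order of $w$. Let $\lambda'_\alpha$ be the $l$-primary part of $\lambda_j$ if $\alpha=\alpha_j$, and let it be $1$ for the other simple roots. Then $\prod_\alpha\lambda'_\alpha\circ\alpha=1$, and some $\lambda'_\alpha$ is non-trivial. If $\lambda_\alpha'\ne1$, then $l\nmid n_\alpha$ by Step 3. So $\Phi$ has two root lengths and $\alpha$ is short.

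The short simple roots form a chain $\gamma_1,\gamma_2,\dots$, with $\gamma_1$ attached to a long simple root $\gamma_0$ and $\langle\gamma_1,\gamma_0^\vee\rangle=-1$. Evaluating on $\gamma_0^\vee,\gamma_1^\vee,\dots$ in turn gives $\lambda'_{\gamma_i}=1$ for all $i$. This is a contradiction.

\emph{Step 5: signs.} Either $n$ or $\#R'$ is odd. So by \eqref{cocycle} we can choose signs which make $w\mapsto\pm\A(w)$ an action of $R'$. By \eqref{pm} and Lemma \ref{sign}, after a twist its character is \eqref{guess}.

For $w\in R'$ and $w'\in R$, the commutator of $\A(w)$ and $\A(w')$ is a scalar whose order divides $\#R'$. Taking determinants on $V$ shows that its order also divides $N$. So $R'$ acts through the center of $\operatorname{End}_{\wt G}I(\sigma)$, which defines $\xi_\pi$. The remaining assertions follow from Theorem \ref{main}.
\end{proof}

\begin{remark}
For the Matsumoto cover of $SL_r(F)$ we have $\#\X=n^{r-1}/\gcd(n,r)$. Extend the $\lambda_j$ by $1$ to all nodes. Then the relation $\lambda_j=\lambda_1^j$ holds along the whole Dynkin diagram, so an element of order $m$ in $R'$ consists of $r/m$ cycles of length $m$. Thus, for all $n$, $p$ and $\sigma$,
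$$\dim Wh_{\psi_c}(\pi)=\frac{m(\pi)N}{\#R}\sum_{w\in R'}\overline{\xi_\pi(w)\zeta_c(w)}\;n^{\,r/\operatorname{ord}(w)-r}.$$
\end{remark}

\section{The symplectic case}\label{spsec}
\subsection{Statement and a reduction}
Let $\wt G$ be the Matsumoto cover of $Sp_{2r}(F)$. Then $Y=\bigoplus\Z e_i$, the coroots are $\pm e_i$ and $\pm e_i\pm e_j$, and $Y_{Q,n}=n'Y$ with $n'=n/\gcd(n,2)$. So $W_\sigma$ is the stabilizer of $(\chi_{e_i}^{n'})_i$ in the group of signed permutations. If $n$ is even, this stabilizer is generated by reflections in $\Phi_\sigma$, and $I(\sigma)$ is irreducible.

From now on $n$ is odd. Let $\Sigma$ be the set of non-trivial quadratic characters among the $\chi_{e_i}^n$. We choose $\chi$ so that $\chi_{e_i}=\theta$ whenever $\chi_{e_i}^n=\theta\in\Sigma$. Let $s_\theta$ be the sign change at the last such index $i$. Then $R$ consists of the elements $w_I=\prod_{\theta\in I}s_\theta$, for $I\subseteq\Sigma$. It fixes $\chi$, so by \eqref{cocycle} the $\A(s_\theta)$ are commuting involutions. Their joint eigenspaces $\pi^\varepsilon$, for $\varepsilon:\Sigma\to\{\pm1\}$, are the irreducible summands of $I(\sigma)$.

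\begin{thm}\label{sp}
Formula \eqref{spformula} holds for all $r$, all odd $n$, all $p$ and all unitary genuine $\sigma$.
\end{thm}

In a non-zero term of \eqref{trace} for $w_I$, let $\Lambda_\alpha$ be the product of the $\lambda_j$ with $\alpha_j=\alpha$. By \eqref{cond}, $\Lambda_\alpha=1$ for short simple $\alpha$, and $\Lambda_\alpha^2=1$ for the long simple root. In the latter case $\Lambda_\alpha=\Lambda_\alpha^n=\prod_{\theta\in I}\theta$. Hence
\begin{equation}\label{cdep}
\tau_c(w_I)=\tau_1(w_I)\prod_{\theta\in I}\theta(c_0).
\end{equation}
In standard position $w_I$ is the element $-1$ of the Weyl group of $Sp_{2k}$, where $k=\#I$. By \eqref{trace}, $\tau_1(w_I)/N$ can be computed in that group. So the essential point is the following.

\begin{prop}\label{key}
Let $G=Sp_{2k}(F)$ and $\chi=(\theta_k,\dots,\theta_1)$, where the $\theta_i$ are distinct non-trivial quadratic characters. Then $|\tau_1(-1)|=\|n\|^{-k/2}D_n^{\binom k2}$.
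\end{prop}

\begin{proof}[Proof of Theorem \ref{sp}, given Proposition \ref{key}]
The character $\tau_1$ of $R$ is real. So $\tau_1=\epsilon\phi_0$, where $\epsilon$ takes values $\pm1$ and
$$\phi_0(w_I)=Nn^{-\#I}D_n^{\binom{\#I}2}.$$
Pairing $\zeta$ with $\zeta^{-1}$ shows that $D_n\equiv1$ modulo $4\Z_{(2)}$. To apply Lemma \ref{sign} we need
$$\sum_In^{-\#I}D_n^{\binom{\#I}2}\prod_{\theta\in I}\varepsilon(\theta)\ \in\ 2^{\#\Sigma}\Z_{(2)}\qquad\text{for all }\varepsilon.$$
With $D_n$ replaced by $1$, the sum is $\prod_\theta(1+\varepsilon(\theta)/n)$, and this holds. If $D_n\ne1$, then $p$ is odd and $\#\Sigma\le3$. The two sums then differ by $\pm(D_n-1)/n^2$ if $\#\Sigma=2$. They differ by $D_n-1$ times a sum of four $2$-adic units if $\#\Sigma=3$. So the condition holds, and $\epsilon$ is a homomorphism.

In standard position \eqref{trace} has a single term for $s_\theta$, and $\tau_1(s_\theta)=N/n$. Thus $\epsilon=1$. Now apply \eqref{cdep} and Theorem \ref{main}.
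\end{proof}

We now prove Proposition \ref{key}.

\subsection{Conjugacy classes}
Let $g\in Sp_{2k}(F)$ be regular semisimple. Define the monic polynomial $P_g$ of degree $k$ by $\det(z-g)=z^kP_g(z+z^{-1})$. The algebra $K=F[g]$ has the involution $\bar g=g^{-1}$, with fixed algebra $K^\sharp=F[X]$, where $X=g+g^{-1}$. Write $K^\sharp=\prod K_i^\sharp$ as a product of fields, with normalized valuations $\val_i$. Accordingly $K=\prod K_i$ and $X=(x_i)$. We call $i$ \emph{split} if $K_i$ is not a field. The centralizer of $g$ is $T_g=\{b\in K:b\bar b=1\}$. Its $n$-torsion is $\prod_{i\text{ split}}\mu_n$.

Let $z_j^{\pm1}$ be the eigenvalues of $g$ over $\overline F$. We give $T_g$ the measure $dt=\|\prod dz_j/z_j\|$, and we write $T_g^c$ for its maximal compact subgroup. The Weyl denominator
$$\dd(g)=\prod_j\|z_j-z_j^{-1}\|\prod_{j<l}\|z_j+z_j^{-1}-z_l-z_l^{-1}\|$$
depends only on $P_g$. Polynomials are given the product measure on their coefficients, so that locally $dP_t=\dd(t)\,dt$.

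For a vector $v$ put $\qq_g(v)=P_g(x)\langle v,g(x-X)^{-1}v\rangle$. This is a polynomial in $x$ of degree less than $k$, which we also regard as an element of $K^\sharp$. In coordinates $y_j,y_j'$ for a symplectic eigenbasis,
\begin{equation}\label{q}
\qq_g(v)(z_j+z_j^{-1})=(z_j-z_j^{-1})\,P_g'(z_j+z_j^{-1})\,y_jy_j'.
\end{equation}
Thus $\qq_g(bv)=b\bar b\,\qq_g(v)$, and $\qq_g(v)$ is invertible exactly when $v$ is cyclic for $g$. The invertible values form one coset $\iota(g)=\prod\iota_i(g)$ of the group of norms from $K^*$. The pairs $(P_g,\iota(g))$ give the usual parametrization of regular semisimple classes. The non-empty fibers of $\qq_g$ over invertible elements are $T_g$-orbits, and \eqref{q} gives
\begin{equation}\label{jac}
dv=\dd(g)^{-1}\,dt\,d\qq.
\end{equation}

Suppose that $a=\langle v,gv\rangle\ne0$. Each class in $v^\perp/v$ has a unique representative $u$ with $gu\in v^\perp$. The rule $u\mapsto gu$ defines an element $g_v\in Sp(v^\perp/v)$.

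\begin{lem}\label{linalg}
If $v$ is cyclic and $g_v$ is regular semisimple, then $\qq_g(v)=aP_{g_v}$, and $\iota(g_v)$ is the class of $-aP_g$.
\end{lem}
\begin{proof}
The subspace $K^\sharp v$ is Lagrangian. It carries the symmetric form $[u,u']=\langle u,gu'\rangle$, for which $X$ is self-adjoint. Let $L$ be the orthogonal complement of $v$ for this form. For $u\in L$ both $gu$ and $g^{-1}u$ lie in $v^\perp$. So $X'=g_v+g_v^{-1}$ preserves the Lagrangian $L\cong K^\sharp v/v$, and acts there as the compression of $X$. Cramer's rule gives $[v,(x-X)^{-1}v]=aP_{g_v}/P_g$, which is the first claim.

Write $Xv=bv+u$ with $u\in L$. The Schur complement formula gives
$$aP_g/P_{g_v}=a(x-b)-[u,(x-X')^{-1}u].$$
So $\qq_{g_v}(u)\equiv-aP_g$ modulo $P_{g_v}$. By the first claim $P_g$ and $P_{g_v}$ are coprime, so $u$ is cyclic.
\end{proof}

Suppose that $\delta^n$ is regular semisimple. Then
\begin{equation}\label{power}
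P_{\delta^n}(z^n+z^{-n})=\prod_{\zeta\in\mu_n}P_\delta(\zeta z+\zeta^{-1}z^{-1}).
\end{equation}
If $z\bar z=1$, the factors for $\zeta$ and $\zeta^{-1}$ are conjugate. So the product over $\zeta\neq1$ is a norm. Differentiating at $z=\delta$ and using \eqref{q}, we get
\begin{equation}\label{iota}
\iota(\delta^n)=n\,\iota(\delta).
\end{equation}

We now lift $g_v$ to the cover. Let $\alpha$ be the highest root. Let $v_0$ be the first standard basis vector, and choose the sign of the form so that $\langle v_0,w_\alpha v_0\rangle=1$. The stabilizer of $Fv_0$ is $MU_1$, with $M=GL_1\times Sp_{2k-2}$. If $yv=v_0$ with $y\in G$, then a lift $\wt g$ has a Bruhat decomposition
\begin{equation}\label{bruhat}
y\wt gy^{-1}\in U_1\,w_\alpha(1/a)\,\wt g_v\,U_1,
\end{equation}
where $\wt g_v\in\wt{Sp}_{2k-2}$ lifts $g_v$. The two middle factors commute. The conjugacy class of $\wt g_v$ depends only on $\wt g$ and the line $Fv$.

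\begin{lem}\label{lift}
Let $g=\delta^n$ be regular semisimple. The lift $g^\natural=\wt\delta^{\,n}$ depends only on $g$. If $v$ is cyclic and $g_v$ is a regular semisimple $n$-th power, then $(g^\natural)_v=(g_v)^\natural$.
\end{lem}
\begin{proof}
The group $GSp_{2k}(F)$ acts on $\wt G$ by conjugation, fixing $\mu_n$. Suppose that a similitude $\mathsf i$ conjugates $g$ to $g^{-1}$. Then it inverts $T_g$, so it inverts $\wt\delta^{\,n}$. Since $n$ is odd, $g$ has only one lift inverted by $\mathsf i$. The map $\mathsf i(bv)=\bar bv$, for $b\in K$, is such a similitude, with factor $-1$. This proves the first claim.

For the second we may take $v=v_0$. The map $\mathsf i$ fixes $v_0$. Its Levi component sends $w_\alpha(1/a)$ to $w_\alpha(-1/a)=w_\alpha(1/a)^{-1}$, and acts on $\wt{Sp}_{2k-2}$ through a similitude $\mathsf i'$. Comparing \eqref{bruhat} for $\mathsf i(g^\natural)$ and $(g^\natural)^{-1}$, we see that $\mathsf i'$ inverts $(g^\natural)_v$. This property characterizes $(g_v)^\natural$.
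\end{proof}

\subsection{A character identity}
Let $\Theta_k$ be the virtual character $f\mapsto\tr\bigl(\A(-1)I(\sigma)(f)\bigr)$. By \cite{Li12}, it is a locally integrable function, locally constant on the regular set, and $\dd\,\Theta_k$ is locally bounded. By \cite{Li20}, for odd $n$ the lifts of a regular semisimple $g$ commute with $\wt{T_g}$ only if $g$ is an $n$-th power. Since $\Theta_k$ is a genuine class function, it vanishes over all other regular $g$.

Put $\Psi_k(g)=\dd(g)\Theta_k(g^\natural)$ if $g$ is an $n$-th power, and $\Psi_k(g)=0$ otherwise. We also write this as $\Psi_k(P_g,\iota(g))$, and we put $\Psi_0=1$.

\begin{prop}\label{rec}
There are constants $C_k>0$ and $\epsilon$, with $C_k$ independent of $n$ and $|\epsilon|=1$, for which the following holds. For any maximal torus, any integers $m_i$, and almost all $n$-th powers $g$ in the torus,
\begin{multline}\label{recursion}
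\Psi_k(g)=\epsilon C_k\|n\|^{\frac12-k}\vol(T_g^c)\sum_{a\in F^*/F^{*2}}\theta_k(a)\int\Psi_{k-1}(P,-aP_g)\\
\times\prod_{i\ \mathrm{nonsplit}}\mathbf 1_{\iota_i(g)}\bigl(aP(x_i)\bigr)\prod_{i\ \mathrm{split}}\bigl(m_i+\val_iP(x_i)\bigr)\,\frac{dP}{\dd(P)}.
\end{multline}
Here $P$ runs over the monic polynomials of degree $k-1$. Moreover, if $\Psi_k(g)\neq0$, then all eigenvalues of $g$ are units, and none reduces to an element of $\mathbb F_q^*\setminus\{\pm1\}$.
\end{prop}
\begin{proof}
We use induction on $k$. In this proof $\sim$ denotes equality up to a factor of modulus one and a positive constant independent of $n$, neither depending on $g$.

\emph{Step 1: the trace.} The representation $I(\sigma)$ is induced from a representation $\pi_M=(H\otimes\theta_k)\boxtimes I(\sigma')$ of $\wt M$. Here $H$ is the irreducible genuine representation of $\wt{GL}_1$ which is trivial on $h_\alpha(F^{*n})$, and $\sigma'$ corresponds to $(\theta_{k-1},\dots,\theta_1)$. Let $\pi_s$ be induced from $\pi_M\otimes\|\cdot\|^s$, and define on it
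$$A(s)\varphi(g)=\int_{U_1}\varphi(w_\alpha^{-1}ug)\,du.$$
This is a product of $2k-1$ rank one operators. Their characters $\chi_\beta=\chi_\beta^n$ are non-trivial, so $A(s)$ is regular at $s=0$. Let $\mathcal B=\Omega_\alpha^{-1}\otimes\A'$, where $\A'$ is the operator $\A(-1)$ of $I(\sigma')$. By Lemma \ref{weil} and Schur's lemma,
$$\A(-1)\sim\|n\|^{\frac12-k}\,\mathcal BA(0).$$

Realize all the $\pi_s$ on the inverse image of $Sp_{2k}(\Of)$. For $\operatorname{Re}s\gg0$ the kernel of $A(s)\pi_s(f)$ at $(y,y)$ is
$$\int_{U_1\times M\times U_1}f(y^{-1}uw_\alpha mu'y)\,\|a\|^{s+k}\,\pi_M(m)\,du\,dm\,du',$$
where $a$ is the $GL_1$-component of $m$. On the open cell, $dg=\|a\|^{2k}du\,dm\,du'$. Also $\tr(\Omega_\alpha^{-1}H(h_\alpha(a)))=1$ for all $a$, because $\dim H=(\#F_\alpha)^{1/2}$. So the trace of $\mathcal B$ times this kernel is $\int_Gf(\wt g)F_s(\wt g,y^{-1}v_0)\,dg$, where
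$$F_s(\wt g,v)=\theta_k(a)\|a\|^{s-k}\Theta_{k-1}(\wt g_v),\qquad a=\langle v,gv\rangle.$$
We regard such integrals as Laurent series in $q^{-s}$, indexed by $\val a$. Each coefficient is an absolutely convergent integral. The sum is a rational function, regular at $s=0$ and locally constant in $v\neq0$. Its integral over the primitive vectors $v$, evaluated at $s=0$, is $\sim\|n\|^{k-\frac12}\Theta_k(f)$.

\emph{Step 2: passing to a lattice.} We have $F_s(\wt g,bv)=\|b\|^{2s-2k}F_s(\wt g,v)$. So integrating over $\Of^{2k}$, instead of over its primitive vectors, multiplies the result by $(1-q^{-2s})^{-1}$. Changing the lattice adds a function regular at $s=0$. Thus for any lattice $\Lambda$,
\begin{equation}\label{res}
\Theta_k(f)\sim\|n\|^{\frac12-k}\operatorname*{Res}_{s=0}\int_Gf(\wt g)Z(s,\wt g)\,dg,\qquad Z(s,\wt g)=\int_\Lambda F_s(\wt g,v)\,dv.
\end{equation}

\emph{Step 3: the residue.} Let $f$ be supported near the lifts of a regular $n$-th power $g_0$. Every element near $g_0$ is conjugate into $T_{g_0}$ by an element stabilizing $\Lambda$. So it is enough to compute $Z(s,g^\natural)$ for $g\in T_{g_0}$ near $g_0$. Write $\qq=aP$, so that $d\qq=\|a\|^{k-1}da\,dP$. By \eqref{jac} and Lemmas \ref{linalg} and \ref{lift},
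$$\dd(g)Z(s,g^\natural)=\iint\theta_k(a)\|a\|^s\,\Psi_{k-1}(P,-aP_g)\,\vol\bigl(\Lambda\cap\qq_g^{-1}(aP)\bigr)\frac{da}{\|a\|}\frac{dP}{\dd(P)}.$$
By induction $\Psi_{k-1}$ is supported on integral $P$, and hence bounded.

Take $\Lambda=\bigoplus\Lambda_i$ according to $K=\prod K_i$. For split $i$ let $\Lambda_i$ be a product of two fractional ideals of $K_i^\sharp$. For $a$ small, uniformly in $g$ and in integral $P$, the volume of the fiber is
$$\vol(T_g^c)\prod_{i\ \mathrm{nonsplit}}\mathbf 1_{\iota_i(g)}\bigl(aP(x_i)\bigr)\prod_{i\ \mathrm{split}}\bigl(m_i+\val_i(a)+\val_iP(x_i)\bigr).$$
Any integers $m_i$ can be obtained by a choice of $\Lambda$. The integrals over $P$ converge, because $dP/\dd(P)$ is Haar measure on finitely many tori and the singularities are logarithmic.

For large $j$, uniformly in $g$, the coefficient of $q^{-js}$ is therefore a polynomial in $j$ of degree at most $k$ on each parity class. So the residue is a fixed finite linear combination of coefficients, and it commutes with integration against $f$. Now integrate $\val(a)^l\|a\|^s\,da/\|a\|$ over the small elements of a square class. The residue at $s=0$ is zero for $l>0$. For $l=0$ it is a positive constant independent of the class. So \eqref{res} gives \eqref{recursion}.

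\emph{Step 4: the support.} Suppose that an eigenvalue of $g$ is not a unit. Then its index $i$ is split, and $\val_iP(x_i)=(k-1)\val_ix_i$ for all integral $P$. Suppose instead that an eigenvalue reduces into $\mathbb F_q^*\setminus\{\pm1\}$. Then $i$ is split by Hensel's lemma, and by induction $\val_iP(x_i)=0$ on the support of $\Psi_{k-1}$. In both cases a suitable $m_i$ makes \eqref{recursion} vanish.
\end{proof}

Let $\Psi_k^\circ$ be the function $\Psi_k$ for $n=1$, that is, for the linear group.

\begin{prop}\label{shimura}
There is a constant $\epsilon$ of modulus one such that, for all regular semisimple $g$,
$$\Psi_k(g)=\epsilon\,\|n\|^{-k/2}\sum_{\delta^n=g}\Psi^\circ_k(\delta).$$
\end{prop}
\begin{proof}
We use induction on $k$, and we may assume that $g$ is an $n$-th power. Insert the identity for $k-1$ into \eqref{recursion}, with all $m_i=0$. Distinct $n$-th roots of a regular element have distinct characteristic polynomials. So the sum over roots and the integral over $P$ combine into one integral over $P^\circ=P_{\delta'}$, where $P=P_{\delta'^n}$. The Jacobian is given by
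$$dP/\dd(P)=\|n\|^{k-1}dP^\circ/\dd(P^\circ).$$

Replace $a$ by $na$, which costs the sign $\theta_k(n)$. Let $\delta$ be any $n$-th root of $g$, and write $x_i(\delta)$ for the components of $\delta+\delta^{-1}$. By \eqref{power} and \eqref{iota}, the first factor in the integrand becomes $\Psi_{k-1}^\circ(P^\circ,-aP_\delta)$, and the nonsplit conditions become $aP^\circ(x_i(\delta))\in\iota_i(\delta)$. Neither depends on the choice of $\delta$. By \eqref{power} again,
$$\prod_{i\ \mathrm{split}}\val_iP(x_i)=\sum_{\delta^n=g}\ \prod_{i\ \mathrm{split}}\val_iP^\circ(x_i(\delta)).$$
We obtain the sum over $\delta$ of the right side of \eqref{recursion} for $\Psi_k^\circ(\delta)$. The exponent of $\|n\|$ is
$$\tfrac12-k-\tfrac{k-1}2+(k-1)=-\tfrac k2.$$
This proves the identity almost everywhere, and both sides are locally constant.
\end{proof}

\subsection{Two characters of the linear group}
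In this subsection $p$ is odd. Let $\theta_1,\theta_2,\theta_3$ be the three non-trivial quadratic characters. Let $E_i$ be the corresponding fields and $E_i^1$ their norm one groups. Put $\phi(t)=1-\|1-t\|$. The letter $C$ denotes various non-zero constants.

\begin{lem}\label{linear}
\begin{enumerate}
\item Let $g=(\lambda,t)$ be regular in a torus $E_3^1\times F^*$ of $Sp_4(F)$, with $\lambda$ near $1$ and $t\in1+\Pf$. Then $\Psi_2^\circ(g)=C\,\theta_3(\iota_1(g))\,\phi(t)$.
\item Let $\theta_1$ be unramified. For regular $t\in(1+\Pf)^3$ in the split torus of $Sp_6(F)$,
$$\Psi_3^\circ(t)=C\sum_{\mathrm{cyclic}}\phi(t_1)\,\phi(t_2t_3)\,\phi(t_2/t_3).$$
\end{enumerate}
\end{lem}
\begin{proof}
We first record three facts. For $\lambda\in E_i^1$ write $z=\lambda+\lambda^{-1}$.

(a) For $j\ne i$, the function $\lambda\mapsto\theta_j(2+z)$ is almost everywhere a non-trivial character of $E_i^1$. Indeed, if $\lambda=b/\bar b$ then $2+z=(b+\bar b)^2/b\bar b$. The function $\theta_j(2-z)$ differs from it by a constant sign.

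(b) Write $E_i=F(\sqrt d)$ with $\val d\in\{0,1\}$. The elements $\lambda\equiv1$ are parametrized by $z-2=du^2\in\Pf$, with $d\lambda=\|d\|^{1/2}du$. Hence $\vol(E_i^1)$ is $1+q^{-1}$ in the unramified case and $2q^{-1/2}$ in the ramified case. Let $x=t+t^{-1}$ with $t\in1+\Pf$. Then $x-2$ is a square, so $\val(x-z)=\min(\val(x-2),\val(z-2))$. Summing a geometric series gives
$$(1-q^{-1})\int_{E_i^1}\val(x-z)\,d\lambda=\phi(t)\cdot\begin{cases}2q^{-1}&E_i\text{ unramified},\\ q^{-1/2}(1+q^{-1})&E_i\text{ ramified}.\end{cases}$$

(c) The quadratic Hilbert symbol of any local field satisfies $(AB,A-B)=(A,-B)$. Apply this with $A=\pm2-z$ and $B=\pm2-x$, and multiply the two results. This gives
$$(x^2-4,x-z)\,(z^2-4,x-z)=(z^2-4,x+2)\,(x^2-4,2-z).$$

\emph{The case $k=2$.} By \eqref{recursion}, $\Psi_1^\circ(g)=C\theta_1(\iota(g))$ if $K\cong E_1$, and it is zero otherwise. For $k=2$ let $\omega_i$ be the quadratic character attached to $K_i/K_i^\sharp$. Then $\Psi_2^\circ(g)$ equals
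$$C\vol(T_g^c)\sum_a\theta_3(a)\int_{E_1^1}\theta_1(P_g(z))\prod_{i\ \mathrm{nonsplit}}\frac{1+\omega_i(a\iota_i(g)(x_i-z))}2\prod_{i\ \mathrm{split}}\val_i(x_i-z)\,d\lambda.$$
Expand the first product. The sum over $a$ keeps the sets $J$ of nonsplit indices for which $\prod_{i\in J}\omega_i|_{F^*}=\theta_3$. Let $N_i$ be the norm from $K_i^\sharp$ to $F$. For such $J$, fact (c) gives
$$\prod_{i\in J}\omega_i(x_i-z)\,\theta_1(N_i(x_i-z))=\theta_3(2-z)\prod_{i\in J}\theta_1(N_i(x_i+2)).$$
If $J$ contains all the indices, its contribution vanishes by (a). Hence $\Psi_2^\circ(g)=0$ unless $P_g=(x-x_1)(x-x_2)$ over $F$. In that case
\begin{equation}\label{psi2}
\Psi_2^\circ(g)=C\sum_{i:\,K_i\cong E_3}\theta_3(\iota_i(g))\,\theta_1(x_i+2)\,\Xi(x_{3-i}),
\end{equation}
where
$$\Xi(x)=\int_{E_1^1}\theta_3(2+z)\,\theta_1(x-z)\,e(x,z)\,d\lambda.$$
Here $e(x,z)=(1-q^{-1})\val(x-z)$ if $x^2-4$ is a square. Otherwise $e(x,z)$ is half the volume of the norm one group of $F(\sqrt{x^2-4})$.

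If $x=t+t^{-1}$ with $t\in1+\Pf$, then $x-z=t^{-1}(t-\lambda)(t-\bar\lambda)$ is a norm from $E_1$. Also $\theta_3(2+z)=1$ whenever $\val(x-z)>0$. So part 1 follows from (b).

\emph{The case $k=3$.} Let $\theta_1$ be unramified. We claim that
\begin{equation}\label{xi}
\Xi(x)=2q^{-1}\bigl(\mathbf 1_{F^{*2}}(x-2)-\|x-2\|^{1/2}\bigr)\qquad(x\in2+\Pf,\ x\ne2).
\end{equation}
If $x-2$ is a square, this is (b). Otherwise $e$ does not depend on $z$, and (a) shows that $\Xi(x)$ is $-2e$ times the volume of
$$\{u\in\Pf:\val(x-2-du^2)\text{ is odd}\}.$$
If $\val(x-2)=2j+1$, this volume is $q^{-j-1}$ and $e=q^{-1/2}$. If $x-2=du_0^2$ with $\val u_0=j$, it is $2q^{-j}/(q+1)$ and $e=(1+q^{-1})/2$. This proves \eqref{xi}.

Now put $x_i=t_i+t_i^{-1}$ and insert \eqref{psi2} into \eqref{recursion}. For any regular $g'$ we have $x_i-g'-g'^{-1}=t_i^{-1}(t_i-g')(t_i-g'^{-1})$. So $-aP_t$ has the same class as $a$, and the two factors $\theta_3(a)$ cancel. Writing $P=(x-z)(x-y)$, we find
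$$\Psi_3^\circ(t)=C\sum_{J\subseteq\{1,2,3\}}\mathsf A(J)\,\mathsf B(J^c),$$
where
$$\mathsf A(J)=\int_{E_3^1}\theta_1(2+z)\prod_{i\in J}\val(x_i-z)\,d\lambda,\qquad
\mathsf B(J)=\int_\Of\Xi(y)\prod_{i\in J}\val(x_i-y)\frac{dy}{\|y^2-4\|^{1/2}}.$$
By (a) and (b), $\mathsf A(\emptyset)=0$ and $\mathsf A(\{i\})=C\phi(t_i)$. The right side of \eqref{recursion} is independent of the $m_i$, so its coefficient of $m_2m_3$ vanishes. This gives $\mathsf B(\emptyset)=0$. For $J\ne\emptyset$, \eqref{xi} gives
$$q\,\mathsf B(J)=\int_{1+\Pf}\prod_{i\in J}\bigl(\val(u-t_i)+\val(u-t_i^{-1})\bigr)du-2\int_{2+\Pf}\prod_{i\in J}\val(y-x_i)\,dy.$$
Hence $\mathsf B(\{i\})=0$. Put $C'=\sum_{j,l\ge1}q^{-\max(j,l)}$. For $b\in\Pf$ we have $\int_\Pf\val(u)\val(u-b)\,du=C'(1-\|b\|)$. Also $\|x_2-x_3\|=\|1-t_2t_3\|\,\|1-t_2/t_3\|$. Therefore
$$q\,\mathsf B(\{2,3\})=2C'\phi(t_2t_3)\,\phi(t_2/t_3),$$
and part 2 follows.
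\end{proof}

\subsection{Proof of Proposition \ref{key}}
Near the identity, the character of an irreducible genuine representation is a linear combination of Fourier transforms $\hat\mu_O$ of nilpotent orbital integrals \cite{Li12}. The coefficient of a regular orbit $O$ is the dimension of the corresponding Whittaker space. This is the theorem of M{\oe}glin and Waldspurger \cite{MW}, proved for covers and for all $p$ by Patel \cite{Pa}.

The regular orbits $O_{c_0}$ are indexed by $c_0\in F^*/F^{*2}$, and $bO_{c_0}=O_{bc_0}$. For regular semisimple $Z$ in the Lie algebra, with Weyl denominator $\dd(Z)$, put
$$h(Z)=\dd(Z)\sum_{c_0}(\theta_1\cdots\theta_k)(c_0)\,\hat\mu_{O_{c_0}}(Z).$$
The function $h$ is not identically zero, since the $\hat\mu_O$ are linearly independent. By homogeneity, $h(bZ)=\pm h(Z)$ for $b\in F^*$.

Let $\delta_j=\exp(\varpi^{2j}Z)$. As $j\to\infty$, the contribution of the non-regular orbits tends to zero. For the linear group $N=1$, so its trace $\tau_1(-1)$ is $\pm1$. Hence \eqref{cdep} gives
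$$|\Psi_k(\delta_j^n)|\to|\tau_1(-1)|\,|h(Z)|,\qquad|\Psi_k^\circ(\delta_j)|\to|h(Z)|.$$
If $h(Z)\neq0$, Proposition \ref{shimura} now yields
\begin{equation}\label{limit}
|\tau_1(-1)|=\|n\|^{-k/2}\lim_{j\to\infty}\Bigl|\sum_{\zeta}\Psi_k^\circ(\zeta\delta_j)/\Psi_k^\circ(\delta_j)\Bigr|,
\end{equation}
where $\zeta$ runs over the $n$-torsion of the centralizer of $Z$. By the last assertion of Proposition \ref{rec}, only those $\zeta$ with all eigenvalues in $\mu'=\mu_n\cap(1+\Pf)$ contribute. If $p\nmid n$, then $\mu'=1$ and $D_n=1$, and we are done.

Let $p\mid n$. Then $p$ is odd, $k\le3$, and $D_n=\sum_{\zeta\in\mu'}\phi(\zeta)$. For $k=1$ we have already seen that $\tau_1(-1)=N/n=\|n\|^{-1/2}$.

For $k=2$ take $Z$ with centralizer $E_3^1\times F^*$. By Lemma \ref{linear}, $h(Z)\ne0$. By \eqref{iota}, $\iota(\zeta\delta_j)=\iota(\delta_j)$. So the limit in \eqref{limit} is $D_n$.

For $k=3$ we may assume that $\theta_1$ is unramified, since by \eqref{cocycle} the order of the $\theta_i$ does not affect the trace. Take $Z$ split. By Lemma \ref{linear}, $h(Z)\neq0$ and the limit is
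$$\sum_{\zeta\in\mu'^3}\phi(\zeta_1)\,\phi(\zeta_2\zeta_3)\,\phi(\zeta_2/\zeta_3)=D_n^3,$$
because $\mu'$ has odd order. \qed

\begin{cor}\label{spin}
Let $n$ and $p$ be odd, and let $\wt G$ be the Matsumoto cover of $Spin_{2r+1}(F)$. Then $R$ is an elementary abelian $2$-group, and we can choose $\chi$ fixed by $R$. The trace $\tau_1(w)$ is given by \eqref{guess}, multiplied by $D_n$ if $\Phi_w$ has a component of type $B_2$.
\end{cor}
\begin{proof}
The coroots are $\pm e_i\pm e_j$ and $\pm2e_i$, and $Y_{Q,n}=nY$. So $w\in R$ fixes $\chi^n$. By \eqref{disjoint}, no coroot lies in $(1-w)Y$. The vector $(1-w)(e_i+we_i)=e_i-w^2e_i$ is zero or a coroot, so $w^2=1$. We choose $\chi$ as in Step 2 of the proof of Theorem \ref{typeA}.

Suppose that $w$ negates $e_1,\dots,e_k$. The $2k$ characters $\chi^n_{e_1\pm e_j}$, for $1\le j\le k$, have trivial square. They are distinct by \eqref{disjoint}, so $k\le2$. Thus $\Phi_w$ consists of copies of $A_1$ and at most one $B_2=C_2$. In standard position, \eqref{trace} shows that $\tau_1(w)/N$ is a product over these components. By Theorem \ref{sp} the factors are $1/n$ and $D_n/n^2$.
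\end{proof}

\begin{remark}
Outside the cases above, Theorem \ref{main} still determines all Whittaker dimensions, but we have not evaluated \eqref{trace} in closed form. Among Matsumoto covers this concerns ramified data in types $D$, $E$, $F$ and $G$, and in type $B$ when $n$ is even or $p=2$.
\end{remark}

\end{document}
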